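\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{MAXIMUM ENTROPY STATES VIOLATE LOCAL REALISM AT ARBITRARY DISTANCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that Bell's theorem survives when the only state admitted is the one of maximum entropy at a given mean energy. A translation invariant qubit Hamiltonian of finite range is exhibited in three dimensions. Its Gibbs state, at a fixed positive temperature, violates a Bell inequality between two parallel plates at arbitrarily large distance. Plates of side exponential in the distance are sufficient, and in this model also necessary. Weak local noise and any nonzero efficiency of the final readout are tolerated. With larger plates, a single copy of the state passes with probability near one a test that local hidden variables pass with probability near zero.
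\end{abstract}

\section{Introduction}

Bell's theorem \cite{bell} was first derived for a pure entangled state, and Werner later found that mixing may restore a local description \cite{werner}. In 2009 Santos \cite{santos} proposed to weaken the postulates that connect the quantum formalism with the laboratory. In his scheme no vector of the Hilbert space is assumed to be realizable, and a preparation is represented by the density operator of largest entropy that fits the available data. He observed that the usual proof of Bell's theorem then loses a premise, and he conjectured that the weakened theory is compatible with local hidden variables.

The experiments of 2015 \cite{exp} violated Bell inequalities with carefully driven sources. For matter left in equilibrium, however, the rigorous results have gone in the direction that Santos expected. For spins with bounded interactions of finite range, the Gibbs state is fully separable above a fixed temperature \cite{blmt,hot}. In one dimension Scalet \cite{scalet} proved that at \emph{every} positive temperature two half-chains are exactly separable, hence local, once their distance exceeds a constant that does not depend on their size. He left open the case of higher dimensions at low temperature, where only bounds on the decay of entanglement were available \cite{ks,markov}.

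I shall show that in three dimensions there is no such distance, even for Bell nonlocality, which is a stronger property than entanglement. Two observers receive $L\times L$ plates of a thermal spin system, a distance $\ell$ apart. Nobody acts on the other spins, and there is neither communication nor postselection. A Bell inequality is violated as soon as $L\geq e^{C\ell}$, with $C$ independent of $\ell$. Plates of exponential size also suffice to put the state at almost maximal trace distance from all separable states. Still larger plates refute local realism almost surely in a single run. The precise statement is the Theorem of section 4.

The rest of the paper has five purposes:

1) Fixing the postulates and the physical system,

2) Calculating the correlations between the plates at equilibrium,

3) Constructing a Bell inequality and proving that it is violated,

4) Comparing the result with earlier work,

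5) Stating what follows for local realism, and what does not.

\section{The weak postulates and a system of spins}

From the scheme of \cite{santos} I use the quantum formalism and the maximum entropy rule. I apply the rule to a preparation about which only the mean energy is known. It gives the Gibbs state $e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$, which has full rank.

\emph{Local hidden variables} has the usual meaning. The results $\alpha,\alpha'$ of two observers with settings $X,Y$ are distributed as a mixture of deterministic assignments $\alpha(X),\alpha'(Y)$, with weights independent of the settings.

Place three qubits at every site $r$ of $\mathbb{Z}^3$. Let $\Gamma_r^{\pm1},\Gamma_r^{\pm2},\Gamma_r^{\pm3}$ be the Pauli strings $\mathsf{XII}$, $\mathsf{YII}$, $\mathsf{ZXI}$, $\mathsf{ZYI}$, $\mathsf{ZZX}$, $\mathsf{ZZY}$ of that site. They anticommute, and every nonempty product of distinct ones is traceless. For the edge from $r$ to its neighbour $r'$ in the positive direction $j$, put
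\[
K_{rr'}=\Gamma_r^{j}\,\Gamma_{r'}^{-j}.
\]
For a plaquette (unit square) $p$, number the corners $1,2,3,4$ cyclically, starting from the one with the smallest coordinates, and put $W_p=K_{12}K_{23}K_{43}K_{14}$. I call the third direction vertical. The Hamiltonian of a box with free boundaries is
\begin{equation}
H=-J\sum_{p}W_p-h\sum_{e\ \mathrm{vertical}}K_e,\qquad J,h>0. \label{H}
\end{equation}
It belongs to the family of soluble models with emergent fermions \cite{models}. We shall see that the $W_p$ are Hermitian and that the Gibbs states converge as the box grows. I work with the limit state.

Sites will be written $(x,z)$, with $x\in\mathbb{Z}^2$. For an $L\times L$ square $Q\subset\mathbb{Z}^2$ and an \emph{odd} integer $\ell\geq1$, Alice holds the plate $A=Q\times\{0\}$ and Bob holds $B=Q\times\{\ell\}$. Each plate has $n=L^2$ sites. In addition to thermal noise, I let each site of the plates suffer a uniformly random three-qubit Pauli error with probability $\zeta$, independently of the others. The resulting state of the two plates is called $\rho_{L,\ell}$. The case $\zeta=0$ is included.

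\section{The correlations at equilibrium}

\textbf{1. Gauge field and fermions.}

Each $K_e$ is a Hermitian unitary, two of them anticommute precisely when their edges share one endpoint, and nonempty products of distinct $K_e$ are traceless. Now take independent uniform signs $u_e$ and Majorana operators $\gamma_r$ (Hermitian, anticommuting, of square one). The operators $iu_{rr'}\gamma_r\gamma_{r'}$ have the same three properties, if the trace includes the average over $u$. Therefore
\begin{equation}
K_{rr'}\mapsto iu_{rr'}\gamma_r\gamma_{r'} \label{iso}
\end{equation}
defines a $*$-isomorphism of the generated algebras that preserves the normalized trace. I identify the two algebras. Direct multiplication gives $W_p=u_p:=\prod_{e\in\partial p}u_e$. So the $W_p$ are Hermitian and commute with all the $K_e$.

The elements of this algebra are invariant under gauge transformations, which reverse one $\gamma_r$ together with the $u_e$ of the adjacent edges. In calculating their traces we may thus set every vertical $u_e$ equal to $1$. The Gibbs state then factorizes. The horizontal signs $u^z$ of the planes $z$ have the weight
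\begin{equation}
\exp\Big[\beta J\sum_z\Big(\sum_p u_p^z+\sum_e u_e^zu_e^{z+1}\Big)\Big], \label{gauge}
\end{equation}
which is Wegner's gauge theory \cite{wegner}. Independently of them, each vertical line is a thermal Majorana chain with Hamiltonian $-h\sum_z i\gamma_{x,z}\gamma_{x,z+1}$, and different lines are independent.

By the Griffiths--Kelly--Sherman inequalities \cite{gks}, in an Ising system with nonnegative many-body couplings the mean of any product of spins is nondecreasing in each coupling. Hence the measures (\ref{gauge}) converge as the box grows, and the order of the limits is immaterial. The correlations of the free chains converge too. Finally, a Pauli string not proportional to a product of the $K_e$ has zero mean in every box. So the limit state exists.

\medskip
\textbf{2. Correlation along a chain.}

The Hamiltonian of a chain is $\frac14\sum M_{zz'}\gamma_z\gamma_{z'}$, where $M$ has Fourier symbol $4h\sin\theta$. Its thermal covariance is $\langle\gamma_z\gamma_{z'}\rangle=\delta_{zz'}+\tanh(\beta M/2)_{zz'}$. Thus $\langle i\gamma_0\gamma_\ell\rangle$ equals, up to a sign that will not matter,
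\[
g=\frac1{2\pi}\int_0^{2\pi}\tanh(2\beta h\sin\theta)\sin\ell\theta\,d\theta .
\]
Insert the two elementary series
\[
\tanh y=\sum_{j\geq0}\frac{2y}{y^2+\pi^2(j+\frac12)^2},\qquad
\frac{\sin\theta}{\sin^2\theta+\sinh^2\kappa}=\frac{2}{\cosh\kappa}\sum_{t\ \mathrm{odd}}e^{-\kappa t}\sin t\theta .
\]
For odd $\ell$ they give
\[
g=\sum_{j\geq0}\frac{e^{-\kappa_j\ell}}{\beta h\cosh\kappa_j},\qquad \sinh\kappa_j=\frac{(2j+1)\pi}{4\beta h}.
\]
All terms are positive, and $g\leq1$ when $\ell=1$. Writing $\kappa=\kappa_0$, we get
\begin{equation}
\frac{e^{-\kappa\ell}}{\beta h\cosh\kappa}\leq g\leq e^{-\kappa(\ell-1)}. \label{g}
\end{equation}
From now on $\varepsilon=2^{-\ell}g$.

\medskip
\textbf{3. The observables of a plate.}

Call a plaquette \emph{frustrated} if $u_p=-1$. For every pattern of frustrated plaquettes of $Q$, fix a set $R$ of edges of $Q$, of minimum size, whose reversal removes all the frustration. This is minimum weight decoding \cite{dklp}. There are then signs $s_x(u)$, made unique by putting $s=1$ at one corner, such that
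\[
u_{xy}\,(-1)^{[xy\in R]}=s_x(u)s_y(u)\qquad\text{for every edge }xy\text{ of }Q.
\]
Define the Majorana operators $a_x=s_x(u^0)\gamma_{x,0}$ and $b_x=s_x(u^\ell)\gamma_{x,\ell}$. On an edge of $A$ we have $ia_xa_y=(-1)^{[xy\in R]}K_{xy}$, and $R$ is a function of the $W_p$ of $A$. Multiplying along paths, we see that \emph{every even polynomial in the $a_x$ is an operator on Alice's qubits}. The same holds for Bob.

A Pauli error changes $K_e$ into $\nu_eK_e$, where $\nu_e=-1$ is possible only if an endpoint of $e$ was hit. By (\ref{iso}) this amounts to replacing $u$ by $\nu u$ in the observables. Put
\[
\sigma_x=s_x(\nu^0u^0)\,s_x(\nu^\ell u^\ell).
\]
Order the sites of $Q$, and write $a_S,b_S,\sigma_S$ for the products over $S\subset Q$. If $|S|$ is even, then $a_Sb_S=\prod_{x\in S}(ia_xb_x)$. The independence of the chains gives, in the state $\rho_{L,\ell}$,
\begin{equation}
\langle a_Sb_S\rangle=g^{|S|}\,\E\,\sigma_S . \label{corr}
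\end{equation}
The signs $\sigma_x$ depend on the spins between the plates, so the observers do not know them. The task is to prove that they keep some order however large the plates are.

\medskip
\textbf{4. Frustrated plaquettes.}

Let $\lambda=e^{-2\beta J}$. In the rest of the paper $\lambda$ and $\zeta$ are assumed to be smaller than suitable universal constants. I call a random set \emph{$\theta$-sparse} if it contains any given finite set $E$ with probability at most $\theta^{|E|}$. I shall use the standard fact that a graph of maximum degree $d$ has at most $(\mathrm{e}d)^t$ connected sets of $t$ vertices containing a given vertex.

Two plaquettes are adjacent if they are faces of one cube, so each has ten neighbours. The \emph{clusters} are the connected components of the set $\Phi$ of frustrated plaquettes. In a box, $\Phi$ ranges with weight $\lambda^{|\Phi|}$ over the sets that contain an even number of faces of each cube. Each cluster has this parity property by itself, so it may be deleted. Hence given distinct sets of total size $t$ are all clusters with probability at most $\lambda^t$. In particular the cluster of a given plaquette has $t$ or more elements with probability at most $\sum_{t'\geq t}(30\lambda)^{t'}$. Both bounds concern local events, so they pass to the limit, where all clusters are almost surely finite.

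Suppose now that to each element of a finite set $E$ we attach a family of connected sets of plaquettes, with at most $t\,30^t$ members of size $t$. Consider the event that one can select distinct clusters, at most one from each family, of total size at least $|E|$. Its probability is at most
\begin{equation}
\lambda^{|E|/2}\Big(1+\sum_{t\geq1}t\,30^t\lambda^{t/2}\Big)^{|E|}\leq(2\sqrt\lambda)^{|E|}. \label{count}
\end{equation}
Attaching to each plaquette the connected sets that contain it, we find that $\Phi$ is $2\sqrt\lambda$-sparse.

\medskip
\textbf{Lemma 1.} \emph{Divide two large plates into $m$ pairs of facing square blocks, each block having $n$ sites. On the $i$-th pair perform a measurement, possibly chosen at random independently of the others, whose projectors belong to the algebra of the $K_e$ of those two blocks. If the results $V_i$ lie in $[0,1]$, their average has variance at most $100\,n\ell/m$.}

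\emph{Proof.} Given $u$, the $V_i$ are independent. The conditional mean $f_i$ of $V_i$ is invariant under gauge transformations that do not depend on $z$, because the state of a chain is unchanged when all its $\gamma$ are reversed. So $f_i$ is a function of $\Phi\cap\Pi_i$, where $\Pi_i$ consists of the plaquettes of the box spanned by the pair. Note that $|\Pi_i|\leq3n(\ell+1)$.

I use the exchange argument of \cite{vdb}, first in a finite box. Let $\Phi'$ be an independent copy of $\Phi$. Exchange $\Phi$ and $\Phi'$ on those components of $\Phi\cup\Phi'$ that meet $\Pi_i$. This is an involution preserving the parity property and the joint weight. It turns $f_i(\Phi)$ into $f_i(\Phi')$, and it leaves $f_j(\Phi)$ unchanged unless a path in $\Phi\cup\Phi'$ joins $\Pi_i$ to $\Pi_j$. So $|\mathrm{Cov}(f_i,f_j)|$ is at most the probability of such a path.

If the centres of the blocks are $d\geq1$ block sides apart in the maximum norm, the path has at least $d$ plaquettes. The set $\Phi\cup\Phi'$ is $4\sqrt\lambda$-sparse, so the probability is at most $|\Pi_i|(40\sqrt\lambda)^d\leq|\Pi_i|2^{-d}$. This bound passes to the limit. There are at most $8d$ blocks at distance $d$, whence
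\[
\sum_j|\mathrm{Cov}(V_i,V_j)|\leq1+48n(\ell+1)\leq100\,n\ell .
\]
Summing over $i$ and dividing by $m^2$ gives the claim. \eop

\textbf{5. Order of the signs.}

\medskip
\textbf{Lemma 2.} \emph{For every $L$ and all $x,y\in Q$ we have $\E\,\sigma_x\sigma_y\geq(3/4)^\ell$. If $L=2k$ with $k\geq16$, the average of $\E\,\sigma_S$ over the sets $S\subset Q$ of size $2k$ is at least $4^{-k\ell}$.}

\emph{Proof.} (a) \emph{Reduction to $\ell=1$.} Fix the horizontal section of the box. The transfer matrix of (\ref{gauge}) is $w(u)\exp(\beta J\sum_eu_eu_e')\,w(u')$ with $w>0$. It is symmetric and has positive entries. It is also positive definite, since its middle factor is a tensor product of positive definite $2\times2$ matrices. When the height of the box goes to infinity, the $u^z$ therefore form a stationary reversible Markov chain whose transition operator $P$ has spectrum in $[0,1]$.

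Let $F(u)$ be the mean of $\prod_{x\in S}s_x(\nu u)$ over $\nu$. The errors in the two plates are independent and equally distributed, so $\E\,\sigma_S=\langle F,P^\ell F\rangle$. Since $|F|\leq1$, the spectral measure of $F$ has mass at most one. Jensen's inequality gives
\[
\langle F,P^\ell F\rangle\geq\langle F,PF\rangle^\ell,\qquad \langle F,PF\rangle\geq0 .
\]
These inequalities persist when the section grows. By convexity of the $\ell$-th power, it is enough to prove both claims for $\ell=1$.

(b) \emph{A common reference for two neighbouring planes.} Let $\Phi_0$ be the union of the clusters that contain a plaquette of $Q\times\{0\}$. Let $E_0$ be the set of edges $e$ of $Q$ for which an odd number of the vertical plaquettes $e\times[z,z+1]$, $z<0$, belong to $\Phi_0$. Add the parity conditions of $\Phi_0$ over the column of cubes below a plaquette $p$ of $Q\times\{0\}$. The result is that $p$ is frustrated exactly when it has an odd number of edges in $E_0$. Consequently there are signs $\tau_x$ with
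\[
u^0_{xy}=\tau_x\tau_y(-1)^{[xy\in E_0]}.
\]

If $E\subset E_0$, choose for each $e\in E$ a cluster of $\Phi_0$ with a plaquette below $e$. Different edges have different plaquettes below them, so the distinct clusters chosen have total size at least $|E|$. A cluster of $\Phi_0$ of size $t$ does not reach below depth $t$, so for each $e$ there are at most $t\,30^t$ candidates of that size. By (\ref{count}), $E_0$ is $2\sqrt\lambda$-sparse.

The edges on which $u^1\neq u^0$ correspond to frustrated vertical plaquettes, so they also form a $2\sqrt\lambda$-sparse set. The edges on which $\nu^z=-1$ form a $2\zeta^{1/4}$-sparse set, because each has a hit endpoint and a site meets at most four edges of its plate. It follows that, for $z=0$ and $z=1$,
\[
\nu^z_{xy}u^z_{xy}=\tau_x\tau_y(-1)^{[xy\in D^z]},
\]
where $D^z$ lies in the union of these three sets. Any finite subset of the union splits into three corresponding parts, one of which has at least a third of the elements. Hence $D^z$ is $\theta$-sparse with $\theta=3\max(2\sqrt\lambda,2\zeta^{1/4})^{1/3}$.

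(c) \emph{Both observers recover the reference.} Fix $z\in\{0,1\}$, and let $R$ and $s$ be those of $\nu^zu^z$. The product $s_x\tau_x$ changes sign exactly across the edges of the symmetric difference $R\triangle D^z$. If $s_x\tau_x\neq s_y\tau_y$, this set contains a minimal cut $C$ separating $x$ from $y$, say of $t$ edges. Reversing a cut changes no plaquette, so the minimality of $R$ implies $|C\cap R|\leq t/2$. Thus at least half of $C$ lies in $D^z$. For a given $C$ this has probability at most $2^t\theta^{t/2}$.

Next I count the cuts. The cut $C$ has an edge inside one of the squares $Q\cap(x+[-t,t]^2)$ and $Q\cap(y+[-t,t]^2)$. This is obvious if $t\geq L-1$. Otherwise, among the $t+1$ or more rows meeting the first square one avoids $C$, and so does one of the columns meeting the second. This row and this column cross, so $x$ would be connected to $y$ if both squares avoided $C$.

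Moreover a minimal cut is a cycle of the planar dual, and it visits the outer face at most once. So $C$ is connected when edges of a common plaquette of $Q$ are regarded as adjacent, and this adjacency has degree at most six. There are therefore at most $4(2t+1)^2\,17^t$ cuts of size $t$, and
\[
\Prob(s_x\tau_x\neq s_y\tau_y)\leq\sum_{t\geq1}4(2t+1)^2(34\sqrt\theta)^t\leq\frac1{16}.
\]
The signs $\tau$ are the same in both planes. Hence $\Prob(\sigma_x\neq\sigma_y)\leq1/8$, that is, $\E\,\sigma_x\sigma_y\geq3/4$.

(d) \emph{Sets of size $2k$.} Here $n=4k^2$. Let $\bar\sigma=n^{-1}\sum_x\sigma_x$ and $p_j=j!\sum_{|S|=j}\sigma_S$. These are Krawtchouk polynomials in $n\bar\sigma$, with the recurrence
\[
p_{j+1}=n\bar\sigma\,p_j-j(n-j+1)\,p_{j-1}.
\]
So $p_{2k}$ is the characteristic polynomial of a symmetric tridiagonal matrix with zero diagonal and off-diagonal entries at most $\sqrt{2kn}$. Its roots come in opposite pairs, of modulus at most $2\sqrt{2kn}$. Normalizing at $\bar\sigma=1$ we obtain
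\[
\binom n{2k}^{-1}\sum_{|S|=2k}\sigma_S=\prod_{j=1}^k\frac{\bar\sigma^2-z_j}{1-z_j},\qquad0\leq z_j\leq\frac{8k}n\leq\frac18 .
\]
The product is at least $(3/8)^k$ if $\bar\sigma^2\geq1/2$. It is nonnegative if $\bar\sigma^2\geq1/8$, and otherwise it is at least $-7^{-k}$. By (c), $\E(1-\bar\sigma^2)\leq1/4$, so $\Prob(\bar\sigma^2\geq1/2)\geq1/2$. The mean of the product is thus at least $\frac12(3/8)^k-7^{-k}\geq4^{-k}$. \eop

\section{Proposed Bell test}

In the test below each observer reads a list of binary results. I allow each of them to be lost independently, with probability $1-\eta$. A lost result is recorded as $0$, and no run is discarded.

\medskip
\textbf{Theorem.} \emph{There are universal constants $b_0,\zeta_0,C_0>0$ such that the following holds for the Hamiltonian (\ref{H}), whenever $\beta J\geq b_0$, $h>0$, $0\leq\zeta\leq\zeta_0$ and $0<\eta\leq1$. Let $\ell$ be any odd distance, $\varepsilon=2^{-\ell}g$ with $g$ as in (\ref{g}), and $0<\delta<1$.}

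1) \emph{For every even $L\geq32$ there is a Bell expression, with finitely many settings and results, whose value in $\rho_{L,\ell}$ is positive and at least}
\[
\big(\eta^2\varepsilon^2L/256\big)^{L/2}
\]
\emph{times the largest modulus allowed by local hidden variables. In particular local realism is violated if $L>256/(\eta\varepsilon)^2$.}

2) \emph{For all sufficiently large $L$ there is a finite test, with independent settings, that one copy of $\rho_{L,\ell}$ passes with probability at least $1-\delta$ and that any local hidden variables model passes with probability at most $\delta$. With the other parameters fixed, $L=\exp\exp O(\ell)$ suffices.}

3) \emph{If $L\geq C_0\,\ell^{1/2}\delta^{-3/2}\varepsilon^{-4}$, then $\frac12\|\rho_{L,\ell}-\rho'\|_1\geq1-\delta$ for every separable state $\rho'$.}

4) \emph{If $\ell\geq3$ and $L^2g\leq1$, then $\rho_{L,\ell}$ is separable.}

\medskip
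By 1), 4) and (\ref{g}), the largest odd distance at which plates of side $L$ are nonlocal is of order $\log L$. The Bell violations concern finitely many spins, so they also occur in all sufficiently large finite boxes. Stacking independent copies of the model gives the same conclusions in more than three dimensions.

\medskip
\textbf{1. The inequality.}

Let $n=4k^2$ and $N=\binom n{2k}$. A setting $X$ is an orthonormal family of $2k^2$ vectors $v_{ji},w_{ji}\in\mathbb{R}^n$, with $1\leq i,j\leq k$. A result is an array $\alpha_{ji}\in\{0,\pm1\}$. To them I associate
\[
\Omega(X,\alpha)=\bigwedge_{j=1}^k\Big(\sum_{i=1}^k\alpha_{ji}\,v_{ji}\wedge w_{ji}\Big),
\]
a vector of the $N$-dimensional Euclidean space $\Lambda^{2k}\mathbb{R}^n$. Expanding the product gives $\Omega=\sum_I\alpha_I\xi_I$. Here $I=(i_1,\dots,i_k)$, $\alpha_I=\prod_j\alpha_{ji_j}$, and the $k^k$ vectors $\xi_I=\bigwedge_j(v_{ji_j}\wedge w_{ji_j})$ are orthonormal.

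The settings $X,Y$ of the two observers are drawn independently from a finitely supported distribution that has the same moments, up to degree $4k^2$, as the rotation invariant one. Such a distribution exists by Carath\'eodory's theorem. The Bell expression is
\[
\mathcal B=N\,k^{-2k}\;\E\,\big\langle\Omega(X,\alpha),\Omega(Y,\alpha')\big\rangle .
\]

\textbf{Lemma 3.} \emph{Every local hidden variables model satisfies}
\begin{equation}
|\mathcal B|\leq(128/k)^k. \label{bell}
\end{equation}

\emph{Proof.} It is enough to consider deterministic assignments. The mean of the scalar product is then the scalar product of the means. So I must show that $|\E\,\Omega(X,\alpha(X))|^2\leq(128k)^k/N$.

Let $\psi\in\Lambda^{2k}\mathbb{R}^n$ be a unit vector, and put $q=2k$. The quantity $\langle\psi,\Omega\rangle$ is affine in each $\alpha_{ji}$, so its largest modulus is attained at one of the $2^{k^2}$ arrays of signs. Bounding a maximum of $q$-th powers by their sum gives
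\[
\big(\E\,\langle\psi,\Omega(X,\alpha(X))\rangle\big)^2\leq2^k\max_\alpha\|\langle\psi,\Omega(X,\alpha)\rangle\|_q^2 ,
\]
where $\|\cdot\|_q$ is the $L^q$ norm and $\alpha$ on the right no longer depends on $X$. It remains to prove that
\begin{equation}
\|\langle\psi,\Omega(X,\alpha)\rangle\|_q^2\leq(64k)^k/N. \label{moment}
\end{equation}
This involves only moments of degree $4k^2$, so we may take $X$ rotation invariant.

Obtain $X$ by the Gram--Schmidt process from independent standard Gaussian vectors $G_1,\dots,G_{2k^2}$. The coefficients of the triangular factor are independent of $X$ and of one another. Those off the diagonal are centred. The $t$-th diagonal one is a chi variable with $n-t+1$ degrees of freedom, whose mean $\mu_t$ satisfies $\mu_t^2\geq n-t\geq n/2$. Each term of $\Omega$ is multilinear in distinct vectors. Hence $\Omega(X,\alpha)$ is the conditional mean, given $X$, of the same expression formed with the vectors $G_t/\mu_t$. By Jensen's inequality it suffices to prove (\ref{moment}) with $\Omega$ replaced by $\omega_1\wedge\dots\wedge\omega_k$, where the $\omega_j$ are independent and of the form
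\[
\omega=\sum_{i=1}^kc_i\,G_i\wedge G_i',\qquad|c_i|\leq2/n,
\]
with constants $c_i$ and independent standard Gaussian vectors $G_i,G_i'$.

I need two facts. First, a function $f$ of a standard Gaussian vector, with Lipschitz constant $\mathcal L$, satisfies \cite{aida}
\begin{equation}
\|f\|_q^2\leq\|f\|_2^2+(q-2)\mathcal L^2\qquad(q\geq2). \label{as}
\end{equation}
Second, let $\iota_y$ be the adjoint of exterior multiplication by $y$, that is, a fermionic annihilation operator. For $\varphi\in\Lambda^d\mathbb{R}^n$ and a standard Gaussian vector $G$,
\[
|\iota_y\varphi|\leq|y|\,|\varphi|,\qquad\E\,|\iota_G\varphi|^2=d\,|\varphi|^2 .
\]
The first relation is the exclusion principle. It is essential that it carries no factor depending on $d$.

Contraction of $\varphi$ with $\omega$ gives $\varphi'=\sum_ic_i\,\iota_{G_i'}\iota_{G_i}\varphi$. Put $Z^2=\sum_i|\iota_{G_i}\varphi|^2$. For fixed $G_i$, the norm $|\varphi'|$ is a function of the $G_i'$ with Lipschitz constant at most $2Z/n$ and mean square at most $(d-1)(2Z/n)^2$. In turn $Z$ is a function of the $G_i$ with Lipschitz constant at most $|\varphi|$ and mean square $kd\,|\varphi|^2$. Two applications of (\ref{as}) give
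\[
\big\|\,|\varphi'|\,\big\|_q^2\leq\frac4{n^2}(d-1+q)(kd+q)|\varphi|^2\leq\frac{4k}{n^2}(d-1+q)(d+q)|\varphi|^2 .
\]
Contract $\psi$ successively with $\omega_1,\dots,\omega_k$, conditioning each time on the previous ones. Then $d$ takes the values $2k,2k-2,\dots,2$, and the left side of (\ref{moment}) is at most
\[
\Big(\frac{4k}{n^2}\Big)^k\frac{(4k)!}{(2k)!}=(4k)^k\binom{4k}{2k}\frac{(2k)!}{n^{2k}}\leq\frac{(64k)^k}N .
\]
The last step uses $\binom{4k}{2k}\leq16^k$ and $N\leq n^{2k}/(2k)!$. \eop

\textbf{2. The violation (part 1).}

Let $L=2k$, and write $a(v)=\sum_xv_xa_x$ and $b(v)=\sum_xv_xb_x$. Alice measures the $k^2$ commuting binary observables $i\,a(v_{ji})a(w_{ji})$. Bob measures $-i\,b(v_{ji})b(w_{ji})$ with the vectors of his own setting.

Since the vectors of a setting are orthogonal, the product of Alice's observables selected by $I$ is $i^k\sum_S(\xi_I)_S\,a_S$, and similarly for Bob. Let $\mathsf D$ be the $N\times N$ matrix with entries $\langle a_Sb_{S'}\rangle$. For given settings, and including the losses, the mean of $\alpha_I\alpha'_{I'}$ is $\eta^{2k}\langle\xi_I,\mathsf D\xi'_{I'}\rangle$.

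Invariance under permutations and reflections of the coordinates shows that $\E\,\xi_I\xi_I^{\mathsf T}$ is $1/N$ times the identity. Therefore
\[
\mathcal B=Nk^{-2k}\eta^{2k}\sum_{I,I'}\E\,\langle\xi_I,\mathsf D\xi'_{I'}\rangle\langle\xi'_{I'},\xi_I\rangle=\eta^{2k}\,\frac{\mathrm{tr}\,\mathsf D}N .
\]
Equation (\ref{corr}) and Lemma 2 now yield
\begin{equation}
\mathcal B\geq\eta^{2k}g^{2k}4^{-k\ell}=(\eta\varepsilon)^{2k}. \label{quantum}
\end{equation}
Comparison with (\ref{bell}) proves part 1. The quantum value falls only exponentially with $k$, whilst the local bound falls like $k^{-k}$. This is why correlations of any nonzero strength are enough. \eop

\textbf{3. A test in a single run (part 2).}

Fix $k=\lceil256/(\eta\varepsilon)^2\rceil$. Since $|\Omega|^2\leq k^k$, the score
\[
V=\tfrac12\big(1+k^{-k}\langle\Omega(X,\alpha),\Omega(Y,\alpha')\rangle\big)
\]
lies in $[0,1]$. Put $\Delta=128^k/(2N)$ and $V_0=\frac12+\Delta$. By (\ref{bell}) the mean score of a local model is at most $V_0$. By (\ref{quantum}) the thermal mean score is at least $V_0+\Delta$.

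Take plates that contain a $j\times j$ array of blocks of side $2k$, so that there are $m=j^2$ pairs of blocks. Carry out the above measurement on each pair, with separate decoding and independent settings. The test is passed if the average score $\bar V$ is at least $V_0+\Delta/2$. By Lemma 1 and Chebyshev's inequality, the thermal state fails with probability at most
\begin{equation}
400\,n\ell/(m\Delta^2),\qquad n=4k^2. \label{fail}
\end{equation}

A local model may let each result depend on all the settings of its observer. I treat this with the information argument used for parallel repetition \cite{raz}, which is short when the settings are independent. Fix a deterministic assignment. Draw a list $T$ of $j$ block indices, uniformly and independently. Let $\mathcal Z$ consist of $T$ together with the settings and results of both observers on $T$. The average score on $T$ is a function of $\mathcal Z$, and it estimates $\bar V$ with mean square error at most $1/(4j)$. The conditional mean does at least as well, so
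\[
\E\,\big|\bar V-\E(\bar V|\mathcal Z)\big|\leq\frac1{2\sqrt j}.
\]

Given $\mathcal Z$, Alice's settings remain independent of Bob's. For $i\notin T$ let $d_i$ and $d_i'$ be the total variation distances between the conditional and the original distributions of $X_i$ and of $Y_i$. The conditional response probabilities in block $i$ form a local model for that block. Hence $\E(V_i|\mathcal Z)\leq V_0+d_i+d_i'$.

For fixed $T$, the independence of the $X_i$ bounds the mutual informations by the entropy of Alice's results on $T$:
\[
\sum_{i\notin T}I(X_i:X_T\alpha_T)\leq I(X_{T^c}:\alpha_T\,|\,X_T)\leq jk^2\ln3 .
\]
By Pinsker's inequality and concavity, $m^{-1}\sum_{i\notin T}\E\,d_i\leq k\sqrt{j\ln3/(2m)}$. The same holds for $d_i'$. The blocks in $T$ contribute at most $j/m$ to the average. Altogether
\[
\E\max(\bar V-V_0,0)\leq\frac1{2\sqrt j}+\frac jm+k\sqrt{\frac{2j\ln3}m}\leq\frac{2k}{\sqrt j}.
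\]
So every local model passes with probability at most $4k/(\Delta\sqrt j)$. This number and (\ref{fail}) are both below $\delta$ for some $j$ polynomial in $k$, $\ell$, $1/\Delta$ and $1/\delta$. Finally $\ln(1/\Delta)=O(k\ln k)$ and $k=e^{O(\ell)}$, which gives the stated size. \eop

\textbf{4. Distance from the separable states (part 3).}

For a pair of square blocks of $n$ sites each, consider the observable
\[
U=\frac1{n^2}\Big(\sum_xia_xb_x\Big)^2=\frac1n+\frac1{n^2}\sum_{x\neq y}(ia_xa_y)(-ib_xb_y).
\]
The first form shows that $0\leq U\leq1$, and the second that $U$ acts on the qubits of the two blocks.

In any state, the real antisymmetric matrix with off-diagonal entries $\langle ia_xa_y\rangle$ has operator norm at most one, because $i\,a(v)a(w)$ is a Hermitian unitary for orthonormal $v,w$. The sum of the squares of its entries is thus at most $n$. By the Cauchy--Schwarz inequality, $\langle U\rangle\leq2/n$ in product states, and hence in separable states. In the thermal state (\ref{corr}) and Lemma 2 give $\langle U\rangle\geq\varepsilon^2$.

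Measure $U$ on $m$ pairs of blocks, and accept if the average is at least $\varepsilon^2/2$. By Markov's inequality a separable state is accepted with probability at most $4/(n\varepsilon^2)$. By Lemma 1 the thermal state is rejected with probability at most $400\,n\ell/(m\varepsilon^4)$. Take the smallest perfect squares $n\geq8/(\delta\varepsilon^2)$ and $m\geq800\,n\ell/(\delta\varepsilon^4)$. Both probabilities are then at most $\delta/2$, and the side required is $\sqrt{nm}=O(\ell^{1/2}\delta^{-3/2}\varepsilon^{-4})$. \eop

\textbf{5. Small plates (part 4).}

Local errors preserve separability, so we may take $\zeta=0$. A product of distinct $K_e$ that touches a site outside the plates has zero partial trace. For $\ell\geq3$, the operator $\rho_{L,\ell}$ therefore belongs to the algebra generated by the $K_e$ of $A$ and of $B$. This algebra has the orthogonal basis $P_AP_B\,a_Sb_{S'}$, where $S,S'$ are even sets and $P_A,P_B$ project onto patterns of values of the $W_p$ in the plates.

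Given $u$, the mean of $a_Sb_{S'}$ is $g^{|S|}\sigma_S$ if $S=S'$, and zero otherwise. So $\rho_{L,\ell}$ is a mixture of states proportional to
\[
P_AP_B\Big[\Big(1-{\sum_S}'g^{|S|}\Big)+{\sum_S}'g^{|S|}\big(1+\sigma_S\,a_Sb_S\big)\Big],
\]
where the sums run over the nonempty even sets. If $ng\leq1$, then $\sum'g^{|S|}\leq\cosh(ng)-1<1$. Also $\sigma_Sa_Sb_S=O_A\otimes O_B$, with Hermitian unitaries that commute with the projectors. Since
\[
1+O_A\otimes O_B=\tfrac12\sum_\pm(1\pm O_A)\otimes(1\pm O_B),
\]
every term is separable. This completes the proof of the Theorem. \eop

\section{Relation with sudden death, topological order and many-copy nonlocality}

The closest result on equilibrium states is the spatial sudden death of entanglement in chains \cite{scalet}. The Theorem excludes its extension to three dimensions. It also excludes two much weaker substitutes: a size-independent distance beyond which the correlations are approximately local, and one beyond which the state is approximately separable. There is no conflict with separability at high temperature \cite{blmt,hot}, because $\beta J$ must be large. Nor is there a conflict with the decay theorems \cite{ks,markov}, whose bounds depend on the size of the regions. Part 3 shows that such a dependence is unavoidable for the trace distance from the separable states. In any general bound of the form $F(L)e^{-\ell/\xi}$, the factor $F$ must grow at least as a power of $L$.

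The physical ingredients are known. Spin models with emergent fermions come from \cite{models}, and the resistance of fermionic entanglement to sudden death is discussed in \cite{fate}. Zhou and coworkers \cite{zhou} showed that the three-dimensional fermionic toric code has long-range entanglement at low temperature, in the sense of being far from short-range entangled states. That is a property of the whole sample. Their Hamiltonian is commuting, and for commuting Hamiltonians distant regions are separable \cite{ks}. The same is true of (\ref{H}) at $h=0$, whereas any $h>0$ produces nonlocality. Raussendorf, Bravyi and Harrington \cite{rbh} obtained entanglement between two faces of a thermal cluster state, but they measure the spins in between and use the results. Here those spins are traced out.

That many weak correlations can together become nonlocal was discovered by Palazuelos \cite{pala}, and it has recently been proved for all distillable states \cite{bbds}. Those theorems concern independent copies of a distillable state, and neither property is assumed here. The use of high moments to bound local strategies follows the spirit of \cite{large}. Tolerance of low efficiency in high dimension goes back to Massar \cite{massar}. What the present work adds is the order of the hidden signs across a slab of any thickness (Lemma 2), the inequality (\ref{bell}) that detects it with a number of modes polynomial in $1/\varepsilon$, and the resulting Theorem for ordinary qubits.

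\section{Maximum entropy and local realism}

Santos objected that Bell's theorem assumes the realizability of special states. The Theorem removes that assumption. Its state is the one that his own rule assigns to a sample of known mean energy. One Hamiltonian and one temperature serve for all distances, and some further noise may be added.

His scheme also declines to regard every self-adjoint operator as measurable, so it matters which operations the Bell test uses. Each observer measures the four-site operators $W_p$ and computes the set $R$. The observer then applies $O(n^2)$ two-site unitaries $e^{i\theta K_e}$. These act as plane rotations of neighbouring Majorana operators, and along a path through all the sites they generate any rotation of $\mathbb{R}^n$. Finally the observer reads $k^2$ operators $K_e$ on disjoint edges. Consequently \emph{the maximum entropy rule, applied to (\ref{H}) and combined with these local operations, contradicts local realism.}

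The result has limits. Apart from the initial errors and the final losses, I have treated the operations as ideal. They take a long time, so a test with spacelike separation would require carrying the plates apart before the settings are chosen. The violation in part 1 is large as a ratio but very small as a difference, and my proof of a large difference, in part 2, needs doubly exponential plates. The Theorem is therefore a statement of principle and not a practical experiment. It concerns one particular model, and the argument does not cover two dimensions. Within these limits, it shows that thermal equilibrium and distance together do not guarantee a local realistic description.

\begin{thebibliography}{99}
\bibitem{bell} J. S. Bell, Physics \textbf{1}, 195 (1964).

\bibitem{werner} R. F. Werner, Phys. Rev. A \textbf{40}, 4277 (1989).

\bibitem{santos} E. Santos, \emph{Realistic interpretation of quantum mechanics}, arXiv preprint (December 2009).

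\bibitem{exp} B. Hensen et al., Nature \textbf{526}, 682 (2015); M. Giustina et al., Phys. Rev. Lett. \textbf{115}, 250401 (2015); L. K. Shalm et al., Phys. Rev. Lett. \textbf{115}, 250402 (2015).

\bibitem{blmt} A. Bakshi, A. Liu, A. Moitra and E. Tang, \emph{High-temperature Gibbs states are unentangled and efficiently preparable}, arXiv:2403.16850.

\bibitem{hot} H. Putterman, A. Zlokapa and J. Cotler, \emph{When quantum thermal states look classical}, arXiv:2607.28536; B. T. Kiani, \emph{Sharp universal death of entanglement threshold for Pauli Hamiltonians}, arXiv:2609.30149.

\bibitem{scalet} S. O. Scalet, \emph{Spatial entanglement sudden death in spin chains at all temperatures}, arXiv:2602.20694.

\bibitem{ks} T. Kuwahara and K. Saito, \emph{Exponential clustering of bipartite quantum entanglement at arbitrary temperatures}, Phys. Rev. X \textbf{12}, 021022 (2022).

\bibitem{markov} \emph{Quantum thermal states are globally Markov at any temperature}, arXiv:2612.29166.

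\bibitem{models} M. Levin and X.-G. Wen, Phys. Rev. B \textbf{67}, 245316 (2003); A. Kitaev, Ann. Phys. \textbf{321}, 2 (2006); C. Wu, D. Arovas and H.-H. Hung, Phys. Rev. B \textbf{79}, 134427 (2009).

\bibitem{wegner} F. J. Wegner, J. Math. Phys. \textbf{12}, 2259 (1971).

\bibitem{gks} D. G. Kelly and S. Sherman, J. Math. Phys. \textbf{9}, 466 (1968).

\bibitem{dklp} E. Dennis, A. Kitaev, A. Landahl and J. Preskill, J. Math. Phys. \textbf{43}, 4452 (2002).

\bibitem{vdb} J. van den Berg, Commun. Math. Phys. \textbf{152}, 161 (1993).

\bibitem{aida} S. Aida and D. Stroock, Math. Res. Lett. \textbf{1}, 75 (1994).

\bibitem{raz} R. Raz, SIAM J. Comput. \textbf{27}, 763 (1998); A. Rao, SIAM J. Comput. \textbf{40}, 1871 (2011).

\bibitem{fate} G. Parez and W. Witczak-Krempa, \emph{The fate of entanglement}, arXiv:2402.06677.

\bibitem{zhou} S.-T. Zhou, M. Cheng, T. Rakovszky, C. von Keyserlingk and T. D. Ellison, \emph{Finite-temperature quantum topological order in three dimensions}, arXiv:2503.02928.

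\bibitem{rbh} R. Raussendorf, S. Bravyi and J. Harrington, Phys. Rev. A \textbf{71}, 062313 (2005).

\bibitem{pala} C. Palazuelos, Phys. Rev. Lett. \textbf{109}, 190401 (2012).

\bibitem{bbds} V. Barizien, N. Brunner, E. Donnadieu and P. Sekatski, \emph{All distillable states are multi-copy Bell nonlocal}, arXiv:2612.24527; see also \emph{Distillability implies many-copy Bell nonlocality}, arXiv:2612.26335.

\bibitem{large} M. Junge and C. Palazuelos, Commun. Math. Phys. \textbf{306}, 695 (2011); H. Buhrman, O. Regev, G. Scarpa and R. de Wolf, Theory of Computing \textbf{8}, 623 (2012).

\bibitem{massar} S. Massar, Phys. Rev. A \textbf{65}, 032121 (2002).
\end{thebibliography}

\end{document}
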